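# Cyclic isogenies over nineteen quadratic fields via modular units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming GRH, Banwait, Najman and Padurariu classified the cyclic isogenies of elliptic curves over nineteen quadratic fields. We simplify their proof. The hardest levels, 125, 163 and 169, are treated by taking the valuation of one eta quotient, in place of symmetric Chabauty, a Mordell–Weil sieve and rank computations in dimension six. The simplification is not an independent proof of the whole classification: three of their machine results are quoted and not reproved.

## 1. Introduction

Mazur [Ma2] and Kenku [Ke] found the rational points of every $Y_0(N)$. For quadratic fields, Momose [Mo] studied isogenies of prime degree, and Banwait [Ba] turned his method into an algorithm, conditional on GRH. The first classification in all degrees over fields other than $\mathbb Q$ was the following.

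**Theorem 1.1** ([BNP]). *Assume GRH. Let $K=\mathbb Q(\sqrt d)$ with $d$ in Table 1, and let $X_0(N)$ have positive genus. If $N$ is listed beside $d$, then $Y_0(N)(K)$ is infinite. Otherwise $Y_0(N)(K)=Y_0(N)(\mathbb Q)$.*

| $d$ | $N$ |
|---|---|
| −6846 = −2·3·7·163 | 15, 27, 32, 36 |
| −2289 = −3·7·109 | 15, 21, 24, 36 |
| 213 = 3·71 | 15, 20, 24, 27, 32, 36 |
| 834 = 2·3·139 | 20, 21, 24, 27 |
| 1545 = 3·5·103 | 14, 15, 21, 24, 27, 36 |
| 1885 = 5·13·29 | 14, 15, 20, 21, 24, 32, 36 |
| 1923 = 3·641 | 14, 15, 20, 27 |
| 2517 = 3·839 | 14, 15, 20, 21, 24, 27, 32, 36 |
| 2847 = 3·13·73 | 14, 15, 21, 32 |
| 4569 = 3·1523 | 14, 27, 36 |
| 6537 = 3·2179 | 14, 15, 20, 36 |
| 7131 = 3·2377 | 14, 20 |
| 7302 = 2·3·1217 | 14, 15, 21, 24, 32 |
| 7319 = 13·563 | 15, 20, 21, 24, 27, 32, 36 |
| 7635 = 3·5·509 | 14, 15, 20 |
| 7890 = 2·3·5·263 | 15, 20, 21, 24, 27, 36 |
| 8383 = 83·101 | 15, 32, 36 |
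| 9563 = 73·131 | 21, 24, 27, 36 |
| 9903 = 3·3301 | 14, 15, 20, 32 |

*Table 1.*

Let $\sigma$ generate $\mathrm{Gal}(K/\mathbb Q)$. Call $P\in Y_0(N)(K)$ **new** if it is not rational, and a **Fricke point** if moreover $P^\sigma=w_NP$. Put
$$S=\{26,28,30,35,39,40,42,45,48,50,54,63,64,65,72,75,81,91,125,169\}.$$
We prove two unconditional statements, using no result of [BNP].

**Theorem 1.2.** *Let $K$ be as in Table 1. Then $Y_0(N)(K)$ has no new point if $N\in S$, if $N=163$, or if $N\ne37,43$ is a prime with $23\le N\le131$.*

**Theorem 1.3.** *For $N=125,163,169$ and any quadratic field $K$, every new point of $Y_0(N)(K)$ is a Fricke point.*

Theorem 1.3 was first obtained by sieving on explicit models, in [BNP] for 125 and 169 and in [MN] for 163.

### What is quoted

To deduce Theorem 1.1 we need three machine results of [BNP] about the nineteen fields. **We have neither reproved nor rerun them**, and to this extent we fall short of a self-contained proof.

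- **(M1)** An elliptic curve $X_0(N)$ has positive rank over $K$ exactly when $N$ is listed in Table 1 [BNP, §8].
- **(M2)** Under GRH, if $p$ is prime and $Y_0(p)(K)\neq\emptyset$, then $p\le131$ or $p=163$. This is a weak form of the output of the program *Isogeny Primes* [BNP, §§3.1, 4].
- **(M3)** There are no new points of level 37 or 43. In [BNP, §§5, 6] these levels are treated through ranks of factors of the Jacobian.

### What is simplified

The proof of Theorem 1.3 needs no canonical model, Chabauty criterion or sieve. We do not use the ranks of $J_0^+(163)$ over the nineteen fields, or the determinations of $X_0^+(125)(\mathbb Q)$ and $X_0^+(169)(\mathbb Q)$. Two short ramification arguments replace the computations of torsion growth and of isogeny graphs.

Like [BNP], we rely on published, computer-assisted catalogues of quadratic points and on the determination of $X_0^+(163)(\mathbb Q)$. The remaining arithmetic was done by hand.

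### Outline of the paper

Section 2 lists the levels to be treated, and Section 3 collects the tools. Section 4 deduces Theorem 1.2 from Theorem 1.3, which is proved in Section 5. Section 6 completes the deduction of Theorem 1.1.

## 2. Mazur's strategy

Mazur reduces to a list of minimal levels and then examines isogeny graphs. One list serves all nineteen fields.

**Lemma 2.1.** *If $X_0(N)$ has genus at least 2, then $N$ is divisible by 11, by 49, by a prime $p\ge17$, or by an element of $S$.*

*Proof.* The levels of genus at most 1 are $1,\dots,21,24,25,27,32,36,49$. We may assume that $49\nmid N$ and that the largest prime factor of $N$ is 13, 7, 5, or at most 3. In these four cases, $N$ is divisible by an element of
$$\{26,39,65,91,169\},\quad\{28,35,42,63\},\quad\{30,40,45,50,75,125\},\quad\{48,54,64,72,81\}$$
respectively. ∎

## 3. Overview of the methods

### 3.1. Catalogues of quadratic points

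Each of the following holds apart from finitely many tabulated points, none of which is a new point over a field of Table 1.

- **(C1)** There are no new points for $N=42,45,54,63,64,72,75,81$ [OS], $N=67,73$ [Bo], $N=91$ [Vu], or $N=97,103,107,109,113,127$ [AK].
- **(C2)** Every new point is a Fricke point for $N=23,26,29,31,35,39,41,47,50,59,71$ [BN], $N=53,61,65$ [Bo], and $N=79,83,89,101,131$ [NV].
- **(C3)** A new point of level 30, 40 or 48 forces 2 and 3 to split in $K$. One of level 28 forces 3 to split, and $-7$ to be a square modulo every odd ramified prime [BN], [NT, §2].

We also use that $X_0^+(163)(\mathbb Q)$ consists of a cusp and CM points [AA].

**Lemma 3.1.** *If $\mathbb Q(\sqrt d)$, with $d$ squarefree, has a Fricke point $(E,C)$ with CM, then $|d|\le163$.*

*Proof.* If $j(E)\notin\mathbb Q$, the order has class number two. The $j$-invariants of these 29 orders generate real fields with $d\le89$. If $j(E)\in\mathbb Q$, then $E/C\cong E$, so $C$ is the kernel of an endomorphism. The point is then defined over the CM field, which has class number one. ∎

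### 3.2. Ramified primes

The next lemma is an elementary form of Özman's local obstruction [Oz].

**Lemma 3.2.** *Suppose that $K$ has a Fricke point of level $N\ge5$, and let $q\nmid N$ be a prime ramified in $K$.*

*(a) If $q$ splits in $\mathbb Q(\sqrt{-N})$, then $4q=a^2+Nb^2$ for some integers $a,b$.*

*(b) If $q$ is odd, it is a square modulo each prime $\ell\equiv1\pmod4$ dividing $N$.*

*Proof.* Since $\sigma$ acts trivially on the residue field, the point reduces to a fixed point of $w_N$ over $\mathbb F_q$. No cusp is fixed, so the reduction is a pair $(E,C)$.

There is a geometric endomorphism $\phi$ with kernel $C$ and $\phi(E[N])=C$. Then $\mathrm{tr}(\phi)\phi=\phi^2+N$ kills $E[N]$, so $N\mid\mathrm{tr}(\phi)$. As $|\mathrm{tr}(\phi)|\le2\sqrt N<N$, we get $\phi^2=-N$. Let $\pi$ be Frobenius, with trace $a$.

If $E$ is ordinary, then $2\pi-a=b\phi$ with $b\in\mathbb Q$, and $b\in\mathbb Z$ because $\ker\phi$ is cyclic. Thus $4q=a^2+Nb^2$, which gives both claims.

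If $E$ is supersingular, then $\mathbb Q(\sqrt{-N})$ embeds in a quaternion algebra ramified at $q$, so (a) is vacuous. For odd $q$ we have $a^2-4q\in\{-4q,-q\}$. This is a square modulo $\ell$, because $\pi$ preserves $C[\ell]$. ∎

We say that $q$ **excludes** $N$ if (a) or (b) fails.

### 3.3. The isogeny character

Let $(E,C)$ be a Fricke point of prime level $p\ge23$. Let $\mu$ be the twelfth power of the Galois character on $C$, and $\chi$ the mod $p$ cyclotomic character. We recall three facts ([Mo]; see [Ba, §2]).

- The character $\mu$ is unramified outside $p$.
- If $\mathfrak q$ has prime norm $q\ne p$, then $\mu(\mathfrak q)=z^{12}$. Here $z\in\mathbb F_p$ satisfies $z^2-az+q=0$ for an integer $a$ with $a^2\le4q$ or $a=q+1$.
- If $p$ splits and $\mathfrak p\mid p$, there are $s,s'\in\{0,4,6,8,12\}$ with $\mu((\alpha))\equiv\alpha^s(\alpha^\sigma)^{s'}\pmod{\mathfrak p}$ for all $\alpha$ prime to $p$. The values 4 and 8 require $p\equiv2\pmod3$, and 6 requires $p\equiv3\pmod4$.

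**Lemma 3.3.** *Let $(\alpha)$ be prime to $p$ and equal to $\mathfrak q^e$ times a product of ramified primes. Put $\rho=z^2/q$.*

*(a) If $p$ does not split in $K$, then $\rho^{12e}=1$.*

*(b) If $p$ splits, then $s+s'=12$ and $\rho^{12e}=\beta^{s-s'}$, where $\beta=\alpha/\alpha^\sigma \bmod\mathfrak p$.*

*Proof.* The relation $P^\sigma=w_pP$ gives $\mu\mu^\sigma=\chi^{12}$. Hence $\theta=\mu/\mu^\sigma$ takes the value $\rho^{12}$ at $\mathfrak q$ and the value 1 at ramified primes not above $p$. So $\theta((\alpha))=\rho^{12e}$, and (b) follows.

If $p$ does not split, every $\mathbb F_p^\times$-valued character of the local units at $p$ is $\sigma$-invariant. Then $\theta$ is unramified everywhere, which gives (a). ∎

## 4. The nineteen fields

Throughout this section $K$ is a field of Table 1.

### 4.1. The elliptic cases

**Lemma 4.1.** *If $X_0(N)$ is an elliptic curve of rank 0 over $K$, it has no new point.*

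*Proof.* Some prime $q\ge29$ divides $d$, and $X_0(N)$ has good reduction there. For $T\in X_0(N)(K)$, the torsion point $T-T^\sigma$ reduces to zero at the prime above $q$. The ramification index is $2<q-1$, so $T=T^\sigma$. ∎

### 4.2. Proof of Theorem 1.2: the general case

The prime 3 splits only for $d=1885$ and $8383$. In these fields 2 does not split, and $-7$ is a nonsquare modulo 5 and 83 respectively. So (C3) settles $N=28,30,40,48$.

Level 163 follows from Theorem 1.3, [AA] and Lemma 3.1. By (C1), (C2) and Theorem 1.3, it remains to rule out Fricke points at the levels in (C2) and at 125 and 169.

By Lemma 3.2(a), if 2 ramifies it excludes those $N\equiv7\pmod 8$, and if 3 ramifies it excludes those $N\equiv2\pmod3$. For the other levels we apply Lemma 3.2 with the primes in Table 2.

| $d$ | excluding prime | levels left |
|---|---|---|
| −6846, −2289 | 7 | none |
| 1545, 7635, 7890 | 5 | none |
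| 1923, 2847, 6537, 7131, 9903 | largest prime factor of $d$ | none |
| 213 | 71 | 79 |
| 834 | 139 | 169 |
| 2517 | 839 | 31, 61 |
| 4569 | 1523 | 31, 79 |
| 7302 | 1217 | 61 |
| 1885 | 13 for $N=23,35,50,125$; 29 for $N=65,83$; otherwise 5 | 47 |
| 7319 | 563 for $N=26,65,83$; otherwise 13 | 59, 169 |
| 8383 | 101 for $N=29,41,53,61,89,131$; otherwise 83 | 59, 83 |
| 9563 | 73 | 59, 83, 131 |

*Table 2.*

### 4.3. Proof of Theorem 1.2: the remaining pairs $(d,N)$

Write $\eta_i=\eta(i\tau)$.

**The pairs $(834,169)$ and $(7302,61)$.** At a Fricke point, the functions $\eta_1/\eta_{169}$ and $(\eta_1/\eta_{61})^2$ take values of norm 13 and 61 respectively (compare [Go]). But $d$ is even and $13\equiv61\equiv5\pmod 8$, so these numbers are not norms locally at 2.

**The pair $(7319,169)$.** By Lemma 3.1, a Fricke point $(E,C)$ has no CM. The curve $E/C[13]$ has a model over $\mathbb Q$ with two subgroups of order 13, which are permuted through $\mathrm{Gal}(K/\mathbb Q)$. The projective mod 13 image of inertia at 13 is tame, hence cyclic. Since 13 ramifies in $K$, a generator swaps the two subgroups, so this image has order 2.

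We compare this with [Se, §§1.11, 1.12, 5.6], noting that $j=0$ and $j=1728$ are ordinary in characteristic 13. If a quadratic twist has good supersingular reduction, the image has order 14. Otherwise inertia acts through characters $\chi\xi$ and $\xi^{-1}$, with $\xi^2$ of order at most 3, and their ratio has order divisible by 4. Both cases are contradictory.

**The other twelve pairs.** Here $N=p$ is prime. We apply Lemma 3.3 to the elements of Table 3, none of which is divisible by $q$.

| $d$ | $\alpha$ | norm | $q$ | $e$ |
|---|---|---|---|---|
| 213 | $102+7\sqrt d$ | −33 | 11 | 1 |
| 1885 | $(43+\sqrt d)/2$ | −9 | 3 | 2 |
| 2517 | $(2659+53\sqrt d)/2$ | 7 | 7 | 1 |
| 4569 | $(69+\sqrt d)/2$ | 48 | 2 | 4 |
| 7319 | $87+\sqrt d$ | 250 | 5 | 3 |
| 8383 | $39061607+426629\sqrt d$ | −54 | 3 | 3 |
| 9563 | $367986+3763\sqrt d$ | 49 | 7 | 2 |

*Table 3.*

The prime $p$ splits for the five pairs of Table 4. There $R$ is the set of values of $\rho^{12e}$ over all admissible $a$ and $z$. It is closed under inversion and misses the last column, contradicting Lemma 3.3(b).

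| $(d,p)$ | $\sqrt d \bmod \mathfrak p$ | $\beta$ | $R$ | $\beta^{s-s'}$, up to inversion |
|---|---|---|---|---|
| (213, 79) | 23 | 25 | 21, 38, 46, 52, 64, 67 | 1, 18 |
| (2517, 61) | 4 | 18 | 1, 9, 34 | 58 |
| (7319, 59) | 11 | 37 | 9, 27, 35, 46 | 1, 26, 53 |
| (8383, 59) | 8 | 1 | 4, 7, 15, 17, 36, 41 | 1 |
| (9563, 59) | 8 | 36 | 3, 20, 22, 51 | 1, 4, 5 |

*Table 4.*

For the seven nonsplit pairs we use the argument of Mazur and Momose. In each case $p\equiv3\pmod4$, $\gcd(12e,p-1)$ divides 6, and $q<p/4$ is a square modulo $p$. So $\rho$ is a square, and Lemma 3.3(a) gives $\rho^3=1$. Then
$$a^2\equiv q(\rho+2+\rho^{-1})\equiv q\ \text{ or }\ 4q\pmod p,$$
which is impossible when $a^2\le4q<p$. If $a=q+1$, then $\rho=q^{\pm1}$, but $p\nmid q^3-1$ in each case. ∎

## 5. Quadratic points on $X_0(125)$, $X_0(163)$ and $X_0(169)$

We now prove Theorem 1.3. Write $X=X_0(N)$, $J=J_0(N)$ and $w=w_N$. For a new point $P$ over any quadratic field $K$, put
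$$D=P+P^\sigma,\qquad t=[D-wD],\qquad c=[(0)-(\infty)].$$

We show that $t$ is a small multiple of $c$. For rational points this idea goes back to Ogg and Mazur [Ma1], who used the component group at the bad prime. Kenku [Ke] and Momose [Mo] use related arguments, and $1-w$ also underlies the sieves of [NV, BNP]. Here the following modular units take the place of the component group.

| $N$ | $\ell$ | $u$ | $n$ | $m$ |
|---|---|---|---|---|
| 125 | 5 | $\eta_1^5\eta_{25}/(\eta_5\eta_{125}^5)$ | 25 | 7 |
| 163 | 163 | $(\eta_1/\eta_{163})^4$ | 27 | 2 |
| 169 | 13 | $\eta_1/\eta_{169}$ | 7 | 1 |

By the standard formulae for eta quotients, $u\in\mathbb Q(X)$ has leading coefficient 1 at $\infty$, and
$$\operatorname{div}u=n\big((0)-(\infty)\big),\qquad u\circ w=\ell^m/u.$$
Let $v$ be the valuation of $\overline{\mathbb Q}_\ell$ with $v(\ell)=1$, and put $r=v(\mathrm N_{K/\mathbb Q}\,u(P))$.

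### 5.1. The class $t$

We use two facts from the newform tables [LM]. First, every newform of these levels with $w$-eigenvalue $-1$ has $L(f,1)\ne0$, so $(1-w)J(\mathbb Q)$ is finite by [KL]. Second, the Hecke polynomials give these orders:

| $N$ | $\#J(\mathbb F_2)$ | $\#J(\mathbb F_3)$ | $\#J(\mathbb F_5)$ |
|---|---|---|---|
| 125 | $2^2\cdot5^2\cdot11$ | $5^2\cdot29\cdot31$ | not used |
| 169 | $2\cdot3\cdot7\cdot41$ | $2^2\cdot7^2\cdot13^2$ | $3\cdot7\cdot11\cdot13^2\cdot29$ |

Rational torsion injects modulo odd primes of good reduction, and its odd part injects modulo 2. Hence $\#J(\mathbb Q)_{\rm tors}$ divides $n$. For $N=163$ the same holds by [Ma1, Theorem 1].

**Lemma 5.1.** *We have $t=kc$, where $km\equiv2(r-m)\pmod n$.*

*Proof.* For a $\mathbb Q_\ell$-rational divisor $A$ of degree zero avoiding $0$ and $\infty$, put $\nu(A)=v(u(A))\bmod n$. By Weil reciprocity, $u(\operatorname{div}f)=(f(0)/f(\infty))^n$. So $\nu$ is a homomorphism $J(\mathbb Q_\ell)\to\mathbb Z/n\mathbb Z$. It is locally constant, because $nJ(\mathbb Q_\ell)$ is open.

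Take $T\in Y_0(N)(\mathbb Q_\ell)$ close to $\infty$. Then $n\mid v(u(T))$, so $\nu(c)=\nu(wT-T)=m$. As $m$ is prime to $n$, the class $c$ has order $n$ and generates $J(\mathbb Q)_{\rm tors}$. This group contains $t$, and $\nu(t)=r-(2m-r)$. ∎

**Lemma 5.2.** *We may take $|k|\le2$.*

*Proof for $N=163,169$.* A power of $u$ is $\Delta(\tau)/\Delta(N\tau)$, so $u$ and $\ell^m/u$ are integral over $\mathbb Z[j]$ [La, Ch. 12]. Fix a prime $\mathfrak l\mid\ell$ of $K$.

If $j(P)$ is integral at $\mathfrak l$, then $0\le v(u(P))\le m$. Otherwise $P=(E,C)$ with $E$ a Tate curve over $\overline{\mathbb Q}_\ell$. According as $C\cap\mu_N$ has order $N$, $1$ or $13$, we get
$$v(u(P))=n\,v(j(P)),\qquad m-n\,v(j(wP)),\qquad\text{or}\qquad \tfrac12 .$$
In every case the integer $[K_{\mathfrak l}:\mathbb Q_\ell]\,v(u(P))$ is congruent modulo $n$ to an integer between $0$ and $m[K_{\mathfrak l}:\mathbb Q_\ell]$.

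Summing over $\mathfrak l$, we find that $r$ is congruent to one of $0,\dots,2m$. Lemma 5.1 gives $k\equiv r-2$ for $N=163$ and $k\equiv2r-2$ for $N=169$, as required.

*Proof for $N=125$.* Put $x=\eta_1/\eta_{25}$, $y=\eta_5/\eta_{125}$, $h=(\eta_5/\eta_{25})^6$ and
$$F(x)=x^4+5x^3+15x^2+25x+25.$$
Ramanujan's quintic identity is $h=xF(x)$, or equivalently $(\eta_1/\eta_5)^6=x^5/F(x)$. Replacing $\tau$ by $5\tau$ in the latter gives
$$h=xF(x)=y^5/F(y),\qquad\text{while}\qquad u=x^5y^5/h.$$

Evaluate at $P$, at a prime above 5, so that valuations lie in $\frac12\mathbb Z$. Note that $v(F(x))$ is $4v(x)$ if $v(x)\le0$, is at least 2 if $v(x)=\frac12$, and is 2 if $v(x)\ge1$.

Suppose that $v(h)\le\frac32$. Then $v(x)\le0$ and $v(h)=5v(x)$, so $v(u)=5v(y)$. The equation $h=y^5/F(y)$ forces $v(y)=5v(x)$ or $v(y)=\frac12$. Thus either $v(u)=25v(x)$, or 5 ramifies and $v(u)=\frac52$. If $v(h)>\frac32$, the same applies to $wP$, because $h\circ w=125/h$.

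Hence $r\equiv0,7,14,5$ or $9\pmod{25}$, and correspondingly $k\equiv-2,0,2,3$ or $-3$.

To eliminate $\pm3$ we reduce modulo 2. An ordinary point of $X(\mathbb F_4)$ would have odd trace $a$, with $a^2-16\in\{-15,-7\}$ a square modulo 25. This is impossible. The cusps other than $0,\infty$ have field of definition $\mathbb F_{16}$. So $\overline D$ is supported on $0$, $\infty$ and supersingular points.

If $\overline D$ is cuspidal, then $k\equiv0,\pm2\pmod{25}$, since odd torsion injects.

Otherwise consider the quintic subcover of $X_1(125)\to X$, with group $G\cong\mathbb Z/5\mathbb Z$. It is étale over $\mathbb F_2$, because the full group is cyclic of order 50, while inertia groups have order dividing 5 at cusps and dividing 12 elsewhere. Its Artin map $\operatorname{Pic}(X_{\mathbb F_2})\to G$ sends a closed point $(E,C)$ to the class of the Frobenius eigenvalue on $C$.

Let $\gamma\neq0$ be the class of 2. The cusps $0,\infty$ map to $0,\gamma$. A supersingular point of degree $f$ maps to $f\gamma/2$, since its Frobenius satisfies $\pi^{24}=2^{12f}$. The supersingular contributions to $\overline D-w\overline D$ therefore cancel. Since $\overline D$ contains at most one cusp, $k\equiv0,\pm1\pmod5$.

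In neither case is $k\equiv\pm3\pmod{25}$. ∎

### 5.2. Functions of small degree

*Proof of Theorem 1.3.* Replacing $P$ by $wP$ if necessary, we have
$$D+k(\infty)\sim wD+k(0),\qquad 0\le k\le2.\tag{$*$}$$
Suppose that these two divisors are distinct.

Let $N=125$, and let $g$ have their difference as its divisor. Then $1\le\deg g\le4$, and $g\cdot(g\circ w)$ is a constant $b$. So $g^2-b$, which has degree at most 8, vanishes at every fixed point of $w$. But $X$ and $X/w$ have genera 8 and 2, so there are 10 fixed points. This is a contradiction.

For $N=163,169$ we use Ogg's count [Og]. There is a supersingular curve over $\mathbb F_4$ with Frobenius $-2$. All its subgroups are rational, and its automorphism group modulo $\pm1$ is $A_4$. By Burnside's lemma the numbers of supersingular points in $X(\mathbb F_4)$ are
$$\frac{164+8\cdot2}{12}=15\quad(N=163),\qquad \frac{182+3\cdot2+8\cdot2}{12}=17\quad(N=169).$$
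For $N=163$ there are also two ordinary points, because $z^2-z+2$ has the roots $26$ and $-25$ modulo 163. Adding the two rational cusps gives $\#X(\mathbb F_4)\ge19$ in both cases.

Now reduce $(*)$ modulo 2. By semicontinuity, $h^0(\overline D+k(\infty))\ge2$.

- If $k\le1$, there is a nonconstant function of degree at most 3, so $\#X(\mathbb F_4)\le15$.
- If $k=2$ and the reduced divisors differ, there is a nonconstant function of degree at most 4, with at most three distinct zeros and three distinct poles. So $\#X(\mathbb F_4)\le3+3+3\cdot4=18$.
- If $k=2$ and they agree, both equal $2(0)+2(\infty)$. There is then a nonconstant function of degree at most 4 with at most two distinct poles. So $\#X(\mathbb F_4)\le2+4\cdot4=18$.

Each case is a contradiction. The divisors in $(*)$ are therefore equal, so $k=0$ and $D=wD$.

It remains to exclude $wP=P$. Such a point has CM of discriminant $-N$ or $-4N$. The class numbers of $-500$, $-652$ and $-676$ are 10, 3 and 6, and the fixed point of discriminant $-163$ is rational. Hence $wP=P^\sigma$. ∎

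## 6. Isogeny graphs

**Lemma 6.1.** *Let $K$ be as in Table 1, and let $p\mid N$ be a prime with $p=11$ or $p\ge17$. If $P\in Y_0(N)(K)$ has rational image in $Y_0(p)$, then $P$ is rational.*

*Proof.* By [Ma2], $p\in\{11,17,19,37,43,67,163\}$. The known rational points of these levels have $j\ne0,1728$. They are represented by curves $E/\mathbb Q$ of conductor $2\cdot5^2\cdot17^2$ if $p=17$, of conductor $5^2\cdot7^2$ if $p=37$, and of conductor $p^2$ otherwise [LM].

Write $P=(E,C)$ with $C$ stable under $G_K$. By Table 1, at least two primes of good reduction for $E$ ramify in $K$. Given $\ell\mid N$, choose such a prime $q\ne\ell$. Inertia at $q$ acts trivially on $E[\ell^\infty]$, and together with $G_K$ it generates $G_{\mathbb Q}$. So every primary part of $C$ is stable under $G_{\mathbb Q}$. ∎

*Proof of Theorem 1.1, given (M1)–(M3).* In genus one, apply (M1) and Lemma 4.1. In particular there are no new points of level 11, 17, 19 or 49. By (M2), (M3) and Theorem 1.2, there are none of any prime level $p\ge23$.

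Let $X_0(N)$ have genus at least 2, and let $P\in Y_0(N)(K)$. For $M\in S\cup\{49\}$, the curve $Y_0(M)$ has no new point, and it has no rational point by Mazur and Kenku. So no such $M$ divides $N$. By Lemma 2.1, $N$ has a prime factor $p=11$ or $p\ge17$. The image of $P$ in $Y_0(p)$ is rational, so $P$ is rational by Lemma 6.1. ∎

## 7. Further work

The input (M1) is essentially the genus one part of Theorem 1.1, so every proof must establish it. We know no conceptual replacement for (M2) or (M3). It would also be useful to extend Section 5 to the levels 65 and 91, where the rational torsion is no longer cyclic.

## References

- [AA] N. Adžaga, V. Arul, L. Beneish, M. Chen, S. Chidambaram, T. Keller, B. Wen, *Quadratic Chabauty for Atkin–Lehner quotients of modular curves of prime level and genus 4, 5, 6*, Acta Arith. 208 (2023).
- [AK] N. Adžaga, T. Keller, P. Michaud-Jacobs, F. Najman, E. Özman, B. Vukorepa, *Computing quadratic points on modular curves $X_0(N)$*, arXiv:2303.12566.
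- [Ba] B. Banwait, *Explicit isogenies of prime degree over quadratic fields*, arXiv:2101.02673.
- [BN] P. Bruin, F. Najman, *Hyperelliptic modular curves $X_0(n)$ and isogenies of elliptic curves over quadratic fields*, arXiv:1406.0655.
- [BNP] B. Banwait, F. Najman, O. Padurariu, *Cyclic isogenies of elliptic curves over fixed quadratic fields*, Math. Comp. 93 (2024), 841–862.
- [Bo] J. Box, *Quadratic points on modular curves with infinite Mordell–Weil group*, arXiv:1906.05206.
- [Go] J. González, *On the $j$-invariants of the quadratic $\mathbb Q$-curves*, J. London Math. Soc. 63 (2001).
- [Ke] M. Kenku, *On the modular curves $X_0(125)$, $X_1(25)$ and $X_1(49)$*, J. London Math. Soc. 23 (1981), and its references.
- [KL] V. Kolyvagin, D. Logachev, *Finiteness of the Shafarevich–Tate group and the group of rational points for some modular abelian varieties*, Algebra i Analiz 1 (1989).
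- [La] S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.
- [LM] The LMFDB Collaboration, *The L-functions and modular forms database*.
- [Ma1] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).
- [Ma2] B. Mazur, *Rational isogenies of prime degree*, Invent. Math. 44 (1978).
- [MN] P. Michaud-Jacobs, F. Najman, *Quadratic points on $X_0(163)$*, arXiv:2310.10432.
- [Mo] F. Momose, *Isogenies of prime degree over number fields*, Compositio Math. 97 (1995).
- [NT] F. Najman, A. Trbović, *Splitting of primes in number fields generated by points on some modular curves*, arXiv:2009.02485.
- [NV] F. Najman, B. Vukorepa, *Quadratic points on bielliptic modular curves*, arXiv:2112.03226.
- [Og] A. Ogg, *Hyperelliptic modular curves*, Bull. Soc. Math. France 102 (1974).
- [OS] E. Özman, S. Siksek, *Quadratic points on modular curves*, arXiv:1806.08192.
- [Oz] E. Özman, *Points on quadratic twists of $X_0(N)$*, Acta Arith. 152 (2012).
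- [Se] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).
- [Vu] B. Vukorepa, *Isogenies over quadratic fields of elliptic curves with rational $j$-invariant*, arXiv:2203.10672.
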